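\documentclass[fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Capa}{\operatorname{Cap}}

\begin{document}

\title{A sharp criterion for transience of random walks\\ on percolation clusters in an ultrametric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when simple random walk on the infinite cluster of long-range percolation in the hierarchical group of order $N$ is transient. The connection probability may be any function of the distance that gives finite expected degree. Let $a_k$ be the expected number of edges leaving a ball of diameter $k$. Whenever percolation occurs, the walk is transient if and only if $\sum_k1/a_k<\infty$. For connection probabilities $c_k/N^{2k}$ with $c_k=C_0+C_1\log k+C_2k^\alpha$, Dawson and Gorostiza placed the critical exponent $\alpha_c$ in $[1,6]$ and asked for its value. Our criterion gives $\alpha_c=1$, with recurrence at $\alpha_c$, for all constants that allow percolation. The proof combines Foster's theorem with a renormalization of mean effective resistances. It also shows that on $\Z$, with connection probabilities of order $r^{-2}(\log r)^\alpha$ at distance $r$, an infinite cluster is transient exactly when $\alpha>1$.
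\end{abstract}

\tableofcontents

\section{Introduction}

Many networks are built in levels. Sites form small groups, groups form larger ones, and the chance of a link between two sites depends on the lowest level at which they meet. The natural geometry for such a network is ultrametric, and the standard example is the hierarchical group $\Omega_N$, defined at the end of this Introduction. Hierarchical models were brought into statistical mechanics by Dyson \cite{Dy} and into population genetics by Sawyer and Felsenstein \cite{SF}. Random walks on the whole of $\Omega_N$ are well understood \cite{DGW}. This paper concerns the walk on a random subgraph.

In long-range percolation on $\Omega_N$, two points at distance $k$ are joined with probability $p_k$, independently for different pairs. The model was studied by Koval, Meester and Trapman \cite{KMT} and by Dawson and Gorostiza \cite{DG1}, mainly for
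\begin{equation}\label{e:p}
p_k=\min\bigl(c_kN^{-(1+\delta)k},1\bigr),\qquad \delta>0 .
\end{equation}
The borderline case for the existence of an infinite cluster is $\delta=1$. There, \cite{DG1,DG2} took
\begin{equation}\label{e:c}
c_k=C_0+C_1\log k+C_2k^\alpha,\qquad C_0,C_1,C_2\ge0,\quad \alpha>0 .
\end{equation}
Percolation occurs for every $\alpha>0$ if $C_2$ is large \cite[Theorem 2.1]{DG2}. B\"aumler and Hutchcroft \cite{BH} have since shown that percolation first becomes possible at $c_k\sim N\log k$.

Simple random walk on the infinite cluster was studied by Dawson and Gorostiza in \cite{DG2}. They proved transience for $\delta<1$. For $\delta=1$ and large $C_2$ they proved recurrence when $\alpha\le1$ and transience when $\alpha>6$. They deduced that there is a critical exponent $\alpha_c$, and asked for its value and for the behaviour of the walk at $\alpha_c$. We know of no later improvement of the bounds $1\le\alpha_c\le6$.

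Our main result (Theorem \ref{t:main}) decides the question for every sequence $(p_k)$ that gives finite expected degree. Let $a_k$ be the expected number of edges leaving a ball of diameter $k$. If percolation occurs, then almost surely
\begin{equation}\label{e:crit}
\text{the infinite cluster is transient}\quad\Longleftrightarrow\quad\sum_{k\ge0}\frac1{a_k}<\infty .
\end{equation}
The sequence $(p_k)$ need not be monotone or regular, it may vanish on long stretches, and no constant has to be large. For \eqref{e:p} and \eqref{e:c} with $\delta=1$ and $C_2>0$, the criterion gives $\alpha_c=1$, with recurrence at $\alpha_c$ (Corollary \ref{c:alpha}). The new part of \eqref{e:crit} is transience. Recurrence comes from the familiar comparison with the network of expected conductances; see \cite{PP} and \cite[Theorem 1.3]{Ba}.

The series in \eqref{e:crit} converges exactly when the random walk on $\Omega_N$ with jump rates $p_{d(x,y)}$ is transient. Thus \eqref{e:crit} is the hierarchical long-range analogue of a conjecture of Benjamini, Lyons and Schramm \cite[Conjecture 1.7]{BLS}, that infinite percolation clusters in a transient transitive graph are transient. For $\Z^d$ this goes back to Grimmett, Kesten and Zhang \cite{GKZ}, and for locally finite transitive graphs it was recently proved throughout the supercritical phase \cite{DERST}. Those results do not cover the present model, in which each point has infinitely many possible neighbours.

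There is a parallel with long-range percolation on $\Z$. When points at distance $r$ are joined with probability of order $r^{-s}$, Berger \cite{Be} showed that an infinite cluster is transient for $1<s<2$ and recurrent for $s=2$. Transience for power laws below the borderline has been extended to transitive graphs of polynomial growth \cite{MK}, and at $s=2$ effective resistances grow polynomially \cite{DFH}. Our method locates the transition between Berger's two cases. For probabilities of order $r^{-2}\ell(r)$, with $\ell$ nondecreasing and of moderate growth, an infinite cluster is transient if and only if $\sum_k1/\ell(2^k)<\infty$ (Theorem \ref{t:Z}).

The flows in \cite{DG2} cross each ball along paths, and their energy is estimated through path lengths. We work instead with the mean resistance between two points of a large connected set. The endpoints of longer edges fall uniformly in such a set, so the currents that they inject are orthogonal on average. As a result, one scale costs only a factor $1+O(1/a_k)$. To handle arbitrary $(p_k)$ we use Foster's theorem \cite{Fo}, which always supplies a distance at which most pairs of sets are close in resistance. A related use of that theorem in regular graphs appears in \cite{NP}. The idea of following the mean and variance of a density through the scales is taken from \cite[Section 2]{DG2}. The plan of starting a renormalization from the mere existence of an infinite cluster is that of \cite{Be,KMT,BH}.

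We now fix notation. For an integer $N\ge2$, let $\Omega_N$ be the group of sequences $x=(x_1,x_2,\dots)$ in $\Z/N\Z$ with finitely many nonzero terms. For $x\ne y$ put $d(x,y)=\max\{i:x_i\ne y_i\}$. The subgroup $B_k=\{x:d(0,x)\le k\}$ has $N^k$ points, and its cosets are the \emph{$k$-balls}. We identify each $k$-ball with $B_k$ by keeping the first $k$ coordinates. If $B,B'$ are distinct $k$-balls, then $d(x,y)$ has the same value for all $x\in B$ and $y\in B'$. Given $p_k\in[0,1]$ for $k\ge1$, set
\begin{equation}\label{e:wta}
w_k=(N^k-N^{k-1})p_k,\qquad t_k=\sum_{j>k}w_j,\qquad a_k=N^kt_k .
\end{equation}
We always assume that the expected degree $t_0$ is finite. The random graph is denoted by $\omega$, its restriction to a set $B$ by $\omega[B]$, and the cluster of $x$ by $K(x)$. Let $\cC$ be the set of points in infinite clusters and let $\theta=P(0\in\cC)$. \emph{Percolation} means $\theta>0$. It forces $t_k>0$ for all $k$. The infinite cluster is unique (see \cite{KMT,BH}), but we do not use this.

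Section 2 shows that percolation produces large clusters inside balls. Section 3 contains the resistance estimates. Section 4 applies them to the random walk, first in $\Omega_N$ and then in $\Z$.

\section{Percolation and large clusters in balls}

The first two lemmas will also be needed on $\Z$. For them, let $\omega$ be a random graph on $\Omega_N$ or on $\Z$ with independent edges, translation-invariant law and finite expected degree. On $\Z$ we write $B_m=\{0,\dots,2^m-1\}$.

Let $\omega_k$ consist of the edges with $d(x,y)\le k$ in $\Omega_N$, or with $|x-y|\le2^k$ in $\Z$. Let $K_k(x)$ be the cluster of $x$ in $\omega_k$, and let $T_k$ be the expected number of edges at $0$ that are not in $\omega_k$. Then $T_k\to0$, and we assume that $T_k>0$ for all $k$. The first lemma adapts an observation from \cite{KMT}.

\begin{lemma}\label{l:levy}
For $L>0$ let $A_{k,L}=\{x:|K_k(x)|\ge L/T_k\}$. Then $P(0\in A_{k,L}\triangle\cC)\to0$ as $k\to\infty$.
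\end{lemma}

\begin{proof}
If $K(0)$ is finite, then $0\notin A_{k,L}$ for large $k$, because $T_k\to0$.

Take $k$ so large that $T_k\le1/2$, and use $1-u\ge e^{-2u}$ for $0\le u\le1/2$. On $\{0\notin A_{k,L}\}$ the set $K_k(0)$ is finite, and given $\omega_k$ the probability that no further edge touches it is at least $e^{-2L}$. So $P(0\notin\cC\mid\omega_k)\ge e^{-2L}$ on this event. By L\'evy's zero-one law, this conditional probability tends to $0$ almost surely on $\{0\in\cC\}$. Hence, almost surely on $\{0\in\cC\}$, we have $0\in A_{k,L}$ for all large $k$.
\end{proof}

Given numbers $s_m>0$, let $W_m$ be the proportion of $B_m$ covered by the components of $\omega[B_m]$ that have at least $s_m$ points.

\begin{lemma}\label{l:W}
If $s_m\to\infty$ and $\liminf_mE[W_m]\ge\theta$, then $W_m\to\theta$ in $L^1$.
\end{lemma}

\begin{proof}
By the ergodic theorem, $V_m=|\cC\cap B_m|/|B_m|$ tends to $\theta$ in $L^1$. Also
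\[
E(W_m-V_m)_+\le P(s_m\le|K(0)|<\infty)\to0 .
\]
The claim follows from $E|W_m-V_m|=2E(W_m-V_m)_++\theta-E[W_m]$.
\end{proof}

\begin{theorem}\label{t:large}
For percolation in $\Omega_N$ with $\theta>0$, there are numbers $s_m$ such that $s_mt_m\to\infty$ and $W_m\to\theta$ in $L^1$.
\end{theorem}

\begin{proof}
Here $T_m=t_m$, and $K_m(x)$ is the component of $x$ inside its $m$-ball. By Lemma \ref{l:levy} and a diagonal argument, there are $L_m\to\infty$ with $P(0\in A_{m,L_m})\to\theta$. Put $s_m=L_m/t_m$. Then $E[W_m]=P(0\in A_{m,L_m})$, and Lemma \ref{l:W} applies.
\end{proof}

\section{Electrical properties of the clusters}

\subsection{Flows and mean resistance}

All edges have unit resistance; see \cite{LP} for background. A flow on a graph $G$ is an antisymmetric function $\varphi$ on oriented edges. Its divergence is $x\mapsto\sum_y\varphi(x,y)$, and its energy is $\sum_e\varphi(e)^2$, each edge being counted once. For a finitely supported function $\xi$ on the vertices, define
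\[
\|\xi\|_G^2=\inf\{\text{energy of }\varphi:\ \varphi\text{ is a finitely supported flow with divergence }\xi\},
\]
with $\inf\emptyset=\infty$. This quantity does not increase when $G$ is enlarged. With $\cE_G(f)=\sum_{\{x,y\}\in G}(f(x)-f(y))^2$, summation by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:CS}
\Bigl(\sum_x\xi(x)f(x)\Bigr)^2\le\|\xi\|_G^2\,\cE_G(f)\qquad\text{whenever }\|\xi\|_G<\infty .
\end{equation}

Suppose that $G$ is finite. Then $\|\xi\|_G<\infty$ exactly when $\xi$ sums to zero on each component. On that subspace $\|\cdot\|_G$ is a quotient of an $\ell^2$ norm, so it comes from an inner product. Moreover $\|\one_x-\one_y\|_G^2$ is the effective resistance between $x$ and $y$, which is at most their graph distance. For a nonempty set $H$ of vertices put
\[
\mu_H=\frac{\one_H}{|H|},\qquad r_G(H)=\frac1{|H|}\sum_{x\in H}\|\one_x-\mu_H\|_G^2 .
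\]
Thus $r_G(H)$ is half the mean resistance between two independent uniform points of $H$. For every probability measure $\mu$ on the vertices, expanding the square gives the following identity in $[0,\infty]$:
\begin{equation}\label{e:pyth}
\frac1{|H|}\sum_{x\in H}\|\one_x-\mu\|_G^2=r_G(H)+\|\mu_H-\mu\|_G^2 .
\end{equation}
Taking $\mu$ to be a point mass shows that $r_G(H)\le|H|$ when $H$ is a component of $G$.

\subsection{Random edges between sets}

Foster's theorem \cite{Fo} states that, in a finite connected multigraph with $n$ vertices, the effective resistances between the endpoints of the edges add up to $n-1$. Applying it to each component shows that the sum is at most $n$ in any multigraph with $n$ vertices.

\begin{lemma}\label{l:foster}
Let $G_0$ be a finite graph and let $M\ge1$. Let $\cH$ be a family of disjoint nonempty vertex sets with $r_{G_0}(H)\le M$ for all $H\in\cH$. To each unordered pair of distinct sets $H,H'\in\cH$ assign $p(H,H')\in[0,1]$, with $p(H,H')=0$ if $G_0$ has an edge between them. Form $G$ by adding each edge between $H$ and $H'$ with probability $p(H,H')$, all independently. Put
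\[
D(H,H')=\min\bigl\{1,\ M^{-1}\|\mu_H-\mu_{H'}\|_G^2\bigr\}.
\]
Then
\[
\sum_{\{H,H'\}}p(H,H')\,|H|\,|H'|\,E[D(H,H')]\le4|\cH| .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the multigraph with vertex set $\cH$ that has one edge for each added edge. It records the number of added edges between each two sets, but not their endpoints. Let $R(H,H')\in[0,\infty]$ be the effective resistance in $Q$. We first show that
\begin{equation}\label{e:lift}
E\bigl[\|\mu_H-\mu_{H'}\|_G^2\bigm|Q\bigr]\le3M\,R(H,H').
\end{equation}

Assume that $R=R(H,H')$ is finite. Orient each pair of sets arbitrarily, and let $(i_e)$ be the unit current from $H$ to $H'$ in $Q$. Then $\sum_ei_e^2=R$, and parallel edges carry equal currents. For a possible edge $e=(x,y)\in U\times U'$, where $U,U'\in\cH$, put
\[
\zeta_e=(\mu_U-\one_x)+(\one_y-\mu_{U'}),\qquad\text{so that}\qquad\mu_U-\mu_{U'}=\one_x-\one_y+\zeta_e .
\]
Kirchhoff's node law in $Q$ gives
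\[
\mu_H-\mu_{H'}=\sum_{e=(x,y)}i_e(\one_x-\one_y)+\sum_ei_e\zeta_e ,
\]
where the sums run over the added edges. The first sum is the divergence of a flow of energy $R$ on the added edges. Routing the second sum in $G_0$, we obtain
\[
\|\mu_H-\mu_{H'}\|_G^2\le R+\Bigl\|\sum_ei_e\zeta_e\Bigr\|_{G_0}^2 .
\]

Given $Q$, the added edges between $U$ and $U'$ form a uniform sample without replacement from $U\times U'$, and the samples for different pairs are independent. Over $e\in U\times U'$, the mean of $\zeta_e$ is $0$ and the mean of $\|\zeta_e\|_{G_0}^2$ is $r_{G_0}(U)+r_{G_0}(U')\le2M$. So cross terms from different pairs have conditional expectation zero. Cross terms within one pair have conditional expectation at most zero, because the currents are equal and
\[
\sum_{e\ne e'\in U\times U'}\langle\zeta_e,\zeta_{e'}\rangle=-\sum_{e\in U\times U'}\|\zeta_e\|_{G_0}^2\le0 .
\]
The left side of \eqref{e:lift} is therefore at most $R+2MR\le3MR$.

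Let $g(u)=u/(1+u)$, with $g(\infty)=1$. Since $\min(1,3u)\le4g(u)$, Jensen's inequality and \eqref{e:lift} give
\begin{equation}\label{e:Dg}
E[D(H,H')]\le4E[g(R(H,H'))].
\end{equation}
For a possible edge $e\in H\times H'$, let $R_e$ be the resistance between $H$ and $H'$ in $Q$ computed without $e$. It is independent of the state of $e$, and $R_e\ge R(H,H')$. When $e$ is present, $R(H,H')=g(R_e)$ by the parallel law. Hence
\[
E\bigl[R(H,H')\one_{\{e\text{ is present}\}}\bigr]=p(H,H')E[g(R_e)]\ge p(H,H')E[g(R(H,H'))].
\]
Sum over all possible edges. By Foster's theorem the left sides add up to at most $|\cH|$. Together with \eqref{e:Dg}, this proves the lemma.
\end{proof}

\subsection{The hierarchy of hubs}

In this subsection, fix an integer $m_0$ and a number $M\ge1$. Assume that the restrictions of $\omega$ to the $m_0$-balls are i.i.d., with any law. Assume also that each pair at distance $k>m_0$ is joined with probability $p_k$, independently of everything else.

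\begin{definition}
A \emph{hub system of level} $m\ge m_0$ is a rule, the same for all $m$-balls $B$, which assigns to $\omega[B]$ a family $\cH(B)$ of disjoint nonempty subsets of $B$, called \emph{hubs}, such that
\[
r(H):=r_{\omega[B]}(H)\le M\qquad\text{for all }H\in\cH(B).
\]
The system has \emph{intensity at most} $\nu$ if $|\cH(B)|\le\nu N^m$ always. The \emph{score} of $B$ is
\[
N^{-m}\sum_{H\in\cH(B)}|H|\Bigl(1-\frac{r(H)}M\Bigr)\in[0,1].
\]
The scores of different $m$-balls are i.i.d., and the score of $B_m$ is called the score of the system.
\end{definition}

For a random variable $X$ with values in $[0,1]$, put
\[
\Phi(X)=E[X]-\tfrac12\Var X .
\]
The functional $\Phi$ is concave. If $X'$ also takes values in $[0,1]$, then
\[
\Phi(X')-\Phi(X)=E\Bigl[(X'-X)\Bigl(1-\tfrac12\bigl(X+X'-E[X]-E[X']\bigr)\Bigr)\Bigr].
\]
The second factor lies in $[0,2]$, so
\begin{equation}\label{e:Phi}
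\Phi(X')\ge\Phi(X)-2E(X-X')_+ .
\end{equation}

The next lemma is the renormalization step. It lowers the intensity at a small cost in score.

\begin{lemma}\label{l:step}
Consider a hub system of level $m$, intensity at most $\nu$ and score $X$, with $E[X]\ge2\eta>0$. Let $I$ be a finite set of integers greater than $m$ with $w(I):=\sum_{k\in I}w_k>0$. Then, for some $j\in I$, there is a hub system of level $\max I$ and intensity at most $N^{-j}$ whose score $X'$ satisfies
\begin{equation}\label{e:step}
\Phi(X')\ge E[X]-\frac{5\Var X}{\eta^2N^{\min I-m-1}}-\frac{40N\nu}{\eta\,w(I)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $n=\max I$. We define the new system in $B_n$, and use the same rule in the other $n$-balls.

\emph{Step 1: choice of $j$.} Let $G_0$ be the union of the graphs $\omega[B]$ over the $m$-balls $B\subset B_n$, and let $\cH$ be the family of all their hubs. Then $|\cH|\le\nu N^n$. Two hubs in different $m$-balls have a well-defined distance $d(H,H')>m$. Form $G$ from $G_0$ by adding the edges of $\omega$ that join two hubs whose distance belongs to $I$. Conditionally on $G_0$ we are in the setting of Lemma \ref{l:foster}, and we use its notation $D$.

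For $j\in I$ and a $j$-ball $B\subset B_n$, put
\[
Y_B=N^{-2j}\sum|H|\,|H'|\,D(H,H'),
\]
where the sum is over unordered pairs of hubs in $B$ at distance $j$. Let $y_j$ be the average of $E[Y_B]$ over the $N^{n-j}$ such balls. Lemma \ref{l:foster} gives $\sum_{j\in I}p_jN^jy_j\le4\nu$. Since $p_jN^j\ge w_j$, we can fix a nonrandom $j\in I$ with
\begin{equation}\label{e:yj}
y_j\le4\nu/w(I).
\end{equation}

\emph{Step 2: a central hub in each $j$-ball.} Let $B\subset B_n$ be a $j$-ball, and fix two distinct $(j-1)$-balls $B^1,B^2\subset B$. Call $B$ \emph{good} if, in each of $B^1$ and $B^2$, the average score of the $m$-balls is at least $\eta$. By Chebyshev's inequality,
\begin{equation}\label{e:good}
P(B\text{ is not good})\le\frac{2\Var X}{\eta^2N^{j-m-1}} .
\end{equation}

Suppose that $B$ is good. The number $V_i$ of points of $B^i$ covered by hubs is then at least $\eta N^{j-1}$, for $i=1,2$. Choose hubs $Z\subset B^1$ and $Z'\subset B^2$ independently, with probabilities proportional to size, and write $\mathbf E$ for expectation over this choice only. Directly from the definition of $Y_B$,
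\[
\sum_{H\subset B\setminus B^1}|H|\,\mathbf E[D(H,Z)]\le N^{2j}Y_B/V_1 .
\]
The triangle inequality for $\|\cdot\|_G$ gives $D(H,Z)\le2D(H,Z')+2D(Z',Z)$. Therefore
\[
\sum_{H\subset B^1}|H|\,\mathbf E[D(H,Z)]\le\frac4{V_2}\sum_{H\subset B^1}\sum_{H'\subset B^2}|H|\,|H'|\,D(H,H')\le4N^{2j}Y_B/V_2 .
\]
Adding the two bounds, we see that some hub $Z\subset B^1$ satisfies
\begin{equation}\label{e:centre}
N^{-j}\sum_{H\subset B}|H|\,D(H,Z)\le5NY_B/\eta .
\end{equation}
From now on $Z$ denotes the first such hub in a fixed ordering of the subsets of $B$.

\emph{Step 3: the new hubs.} If $B$ is good, let $H_B$ be the union of the old hubs $H\subset B$ for which
\[
r(H)+\|\mu_H-\mu_Z\|_G^2\le M .
\]
This union contains $Z$. If $B$ is not good, it receives no new hub. Write $r'=r_{\omega[B_n]}$. By monotonicity and \eqref{e:pyth}, applied first to $H_B$ and then to each old hub,
\begin{equation}\label{e:newr}
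|H_B|\,r'(H_B)\le\sum_{x\in H_B}\|\one_x-\mu_Z\|_G^2\le\sum_{H\subset H_B}|H|\bigl(r(H)+\|\mu_H-\mu_Z\|_G^2\bigr).
\end{equation}
In particular $r'(H_B)\le M$. So the sets $H_B$ form a hub system of level $n$ and intensity at most $N^{-j}$.

Let $X'_B=N^{-j}|H_B|(1-r'(H_B)/M)$ if $B$ is good, and $X'_B=0$ otherwise. Let $\bar X_B$ be the average of the old scores of the $m$-balls in $B$. For good $B$, \eqref{e:newr} gives
\[
X'_B\ge N^{-j}\sum_{H\subset B}|H|\Bigl(1-\frac{r(H)}M-\frac{\|\mu_H-\mu_Z\|_G^2}M\Bigr)_+\ge\bar X_B-N^{-j}\sum_{H\subset B}|H|\,D(H,Z).
\]
Here we used $(u-v)_+\ge u-\min(1,v)$, valid for $u\le1$. By \eqref{e:good} and \eqref{e:centre},
\[
E(\bar X_B-X'_B)_+\le\frac{2\Var X}{\eta^2N^{j-m-1}}+\frac{5N}\eta E[Y_B].
\]
Also $\Phi(\bar X_B)=E[X]-\frac12N^{m-j}\Var X$. Since $\eta\le1$, it follows from \eqref{e:Phi} that
\[
\Phi(X'_B)\ge E[X]-\frac{5\Var X}{\eta^2N^{j-m-1}}-\frac{10N}\eta E[Y_B].
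\]
The new score $X'$ is the average of the $X'_B$. Concavity of $\Phi$ and \eqref{e:yj} now give \eqref{e:step}.
\end{proof}

\subsection{Iteration over the scales}

We first choose the sets of distances to be used at successive steps.

\begin{lemma}\label{l:scales}
Suppose that $t_k>0$ for all $k$. Let $q\ge1$ be an integer and put $\kappa=1/(2q+4)$. For every integer $u\ge0$ there is a finite set $I$ of integers greater than $u$ such that, with $u'=\max I+q$,
\[
w(I)\ge\kappa t_u\qquad\text{and}\qquad\frac1{N^jt_{u'}}\le\frac1{a_u}+\frac{N^q}{a_{u'}}\quad\text{for all }j\in I .
\]
\end{lemma}

\begin{proof}
If $w_j\ge\kappa t_u$ for some $j>u$, take $I=\{j\}$. Then $N^jt_{u'}=N^{-q}a_{u'}$.

Otherwise take $I=\{u+1,\dots,n\}$, with $n$ minimal such that $w(I)\ge\kappa t_u$. Then $w(I)<2\kappa t_u$, so
\[
t_{u'}\ge t_u-(q+2)\kappa t_u=t_u/2 .
\]
For $j\in I$ this gives $N^jt_{u'}\ge N^{u+1}t_u/2\ge a_u$.
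\end{proof}

For a vertex $x$ of a random graph $\omega$, let $F_{M,s}(x)$ be the event that there is a finite set $H$ with
\[
|H|>s\qquad\text{and}\qquad\|\one_x-\mu_H\|_\omega^2\le M .
\]
We state the outcome of the iteration in a form that also applies on $\Z$.

\begin{theorem}\label{t:iter}
Suppose that the sequences \eqref{e:wta} satisfy $\sum_k1/a_k<\infty$. Let $\omega$ be a random graph on $\Omega_N$ with independent edges such that:
\begin{enumerate}
\item[(i)] each pair at distance $k$ is joined with probability at least $p_k$;
\item[(ii)] for each $m$, the graphs $\omega[B]$ have the same law for all $m$-balls $B$;
\item[(iii)] for some $s_m$ with $s_mt_m\to\infty$, the proportions $W_m$ converge in $L^1$ to a constant $\theta>0$.
\end{enumerate}
Then for every $\varepsilon>0$ there is $M<\infty$ such that $\sup_xP(F_{M,s}(x))\ge\theta-\varepsilon$ for all $s$.
\end{theorem}

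\begin{proof}
We may assume that $\varepsilon\le\theta/2$. Put $\eta=\theta/4$, choose $q\ge1$ with $N^q\ge10/\eta^2$, and let $\kappa=1/(2q+4)$. Let $m_0$ be a large integer, to be specified, and put $M=m_0N^{m_0}$. By deleting edges independently, we may assume that pairs at distance $k>m_0$ are joined with probability exactly $p_k$. This leaves $W_{m_0}$ unchanged and can only make $F_{M,s}(x)$ less likely.

As initial hubs take the components, inside each $m_0$-ball, that have at least $s_{m_0}$ points. They satisfy $r(H)\le N^{m_0}=M/m_0$. So they form a hub system of level $m_0$ and intensity at most $\nu_0=1/s_{m_0}$, and its score satisfies $|X_0-W_{m_0}|\le1/m_0$. By (iii), $E[X_0]\to\theta$ and $\Var X_0\to0$ as $m_0\to\infty$. We can therefore fix $m_0$ so that
\begin{equation}\label{e:m0}
E[X_0]-\frac{5\Var X_0}{\eta^2}-\frac{40N}{\eta\kappa\,s_{m_0}t_{m_0}}-\frac{80N^{q+1}}{\eta\kappa}\sum_{k\ge m_0}\frac1{a_k}\ge\theta-\varepsilon\ge2\eta .
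\end{equation}

Put $u_0=m_0$. Given $u_i$, let $I_i$ be the set provided by Lemma \ref{l:scales}, and put $m_{i+1}=\max I_i$ and $u_{i+1}=m_{i+1}+q$. We apply Lemma \ref{l:step} successively with $I_0,I_1,\dots$. The $i$th system has level $m_i$ and score $X_i$. For $i\ge1$ its intensity is at most $\nu_i=N^{-j_i}$, where $j_i\in I_{i-1}$.

The first application gives
\[
\Phi(X_1)\ge E[X_0]-\frac{5\Var X_0}{\eta^2}-\frac{40N}{\eta\kappa\,s_{m_0}t_{m_0}} .
\]
For $i\ge1$ we have $\min I_i-m_i-1\ge q$, so the coefficient of the variance in \eqref{e:step} is at most $1/2$. Provided that $E[X_i]\ge2\eta$, Lemmas \ref{l:step} and \ref{l:scales} give
\[
\Phi(X_{i+1})\ge\Phi(X_i)-\frac{40N}{\eta\kappa\,N^{j_i}t_{u_i}}\ge\Phi(X_i)-\frac{40N}{\eta\kappa}\Bigl(\frac1{a_{u_{i-1}}}+\frac{N^q}{a_{u_i}}\Bigr).
\]
The $u_i$ are strictly increasing. By \eqref{e:m0} and induction, the construction therefore continues for ever, and
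\[
E[X_i]\ge\Phi(X_i)\ge\theta-\varepsilon\qquad\text{for all }i\ge1 .
\]

By Markov's inequality, at least $|H|(1-r(H)/M)$ points $x$ of a hub $H$ satisfy $\|\one_x-\mu_H\|_\omega^2\le M$. The hubs of the $i$th system with at most $s$ points cover at most a proportion $s\nu_i$ of $B_{m_i}$. Hence
\[
N^{-m_i}\sum_{x\in B_{m_i}}P(F_{M,s}(x))\ge\theta-\varepsilon-s\nu_i .
\]
Since $\nu_i\to0$, the theorem follows.
\end{proof}

\section{Random walks on the percolation cluster}

\subsection{Criteria for transience and recurrence}

For a vertex $x$ of a locally finite graph $\omega$, put
\[
\Capa(x)=\inf\{\cE_\omega(f):\ f\text{ has finite support and }f(x)=1\}.
\]
By Dirichlet's principle, $K(x)$ is infinite and simple random walk on it is transient if and only if $\Capa(x)>0$. The same criterion holds for networks with summable conductances at each vertex, with the corresponding weighted energy \cite[Chapter 2]{LP}.

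\begin{lemma}\label{l:criteria}
Let $\omega$ be a locally finite random graph on $\Omega_N$ or $\Z$ with translation-invariant law, and let $\theta=P(0\in\cC)$.
\begin{enumerate}
\item[(a)] Suppose that there are nonrandom finitely supported functions $f_n$ with $f_n(0)=1$ and $E[\cE_\omega(f_n)]\to0$. Then almost surely every cluster is recurrent.
\item[(b)] Suppose that for every $\varepsilon>0$ there is $M$ with $P(F_{M,s}(0))\ge\theta-\varepsilon$ for all $s$. Then almost surely every infinite cluster is transient.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $E[\Capa(0)]\le\inf_nE[\cE_\omega(f_n)]=0$.

In case (b), the events $F_{M,s}(0)$ decrease in $s$, so their intersection has probability at least $\theta-\varepsilon$. Work on this intersection, and let $f$ have finite support with $f(0)=1$. By \eqref{e:CS},
\[
\Bigl(1-\frac1{|H|}\sum_{x\in H}f(x)\Bigr)^2\le M\,\cE_\omega(f)
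\]
for arbitrarily large sets $H$. The left side tends to $1$ as $|H|\to\infty$, so $\Capa(0)\ge1/M$. Letting $\varepsilon\to0$ gives $P(\Capa(0)>0)\ge\theta$. Since $\{\Capa(0)>0\}\subset\{0\in\cC\}$, these two events agree almost surely.

In both cases, translation invariance gives the conclusion at every vertex.
\end{proof}

\subsection{Transience and recurrence in $\Omega_N$}

\subsubsection{Recurrence}

\begin{theorem}\label{t:rec}
If $\sum_k1/a_k=\infty$, then almost surely every cluster is recurrent.
\end{theorem}

\begin{proof}
If some $a_k$ is zero, all clusters are finite. Otherwise put
\[
S_n=\sum_{k=0}^n\frac1{a_k},\qquad f_n=\frac1{S_n}\sum_{k=0}^n\frac{\one_{B_k}}{a_k},
\]
so that $f_n(0)=1$. For $k\le l$, the product of the increments of $\one_{B_k}$ and $\one_{B_l}$ along an edge equals $1$ if the edge joins $B_k$ to the complement of $B_l$, and equals $0$ otherwise. The expected number of such edges is $N^kt_l=N^{k-l}a_l$. Therefore
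\[
E[\cE_\omega(f_n)]\le\frac2{S_n^2}\sum_{0\le k\le l\le n}\frac{N^{k-l}}{a_k}\le\frac4{S_n}\to0 ,
\]
and Lemma \ref{l:criteria}(a) applies.
\end{proof}

\subsubsection{Transience}

\begin{theorem}\label{t:trans}
If $\sum_k1/a_k<\infty$, then almost surely every infinite cluster is transient.
\end{theorem}

\begin{proof}
We may assume that $\theta>0$. Hypotheses (i) and (ii) of Theorem \ref{t:iter} hold by definition, and (iii) is Theorem \ref{t:large}. The probability of $F_{M,s}(x)$ does not depend on $x$, so Lemma \ref{l:criteria}(b) applies.
\end{proof}

\subsubsection{The criterion and the critical exponent}

\begin{theorem}\label{t:main}
Let $N\ge2$, and let $(p_k)$ be any sequence in $[0,1]$ with $\sum_kN^kp_k<\infty$ for which percolation occurs in $\Omega_N$. Almost surely, simple random walk on the infinite cluster is transient if
\[
\sum_{k\ge0}\frac1{a_k}<\infty,\qquad\text{where}\quad a_k=N^k\sum_{j>k}(N^j-N^{j-1})p_j ,
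\]
and recurrent otherwise. Equivalently, it has the same type as the random walk on $\Omega_N$ with jump rates $p_{d(x,y)}$.
\end{theorem}

\begin{proof}
The first assertion is given by Theorems \ref{t:rec} and \ref{t:trans}. The second is a standard Fourier computation (compare \cite{DGW}). The characters $\chi$ of $\Omega_N$ that are trivial on $B_{k-1}$ but not on $B_k$ have Haar measure $N^{1-k}-N^{-k}$. For each of them,
\[
\sum_{y\ne0}p_{d(0,y)}(1-\chi(y))=N^kp_k+t_k\in[t_{k-1},2t_{k-1}].
\]
The expected time that the walk with rates $p_{d(x,y)}$ spends at its starting point is therefore
\[
\sum_{k\ge1}\frac{N^{1-k}-N^{-k}}{N^kp_k+t_k},
\]
which lies between constant multiples of $\sum_k1/a_k$.
\end{proof}

\begin{corollary}\label{c:alpha}
Let $p_k$ be given by \eqref{e:p} with $\delta=1$, and suppose that percolation occurs.
\begin{enumerate}
\item[(a)] If $c_k$ is given by \eqref{e:c}, then the walk is almost surely transient when $C_2>0$ and $\alpha>1$, and almost surely recurrent in all other cases. In particular $\alpha_c=1$, and the walk is recurrent at $\alpha_c$.
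\item[(b)] More generally, if $c_{k+1}/c_k\to1$, then the walk is almost surely transient or recurrent according as $\sum_k1/c_k$ converges or diverges.
\end{enumerate}
\end{corollary}

\begin{proof}
If $c_{k+1}/c_k\to1$, then for large $k$ we have $a_k=(1-1/N)\sum_{j>k}N^{k-j}c_j\sim c_k/N$. Now apply Theorem \ref{t:main}.
\end{proof}

For example, $c_k\sim Ck(\log k)^\beta$ gives transience exactly when $\beta>1$. If $\delta<1$ and $\inf_kc_k>0$, then $a_k$ grows at least exponentially, and Theorem \ref{t:main} recovers the transience proved in \cite{DG2}.

\begin{remark}
The criterion also holds for translation-invariant connection probabilities that lie between $p_{d(x,y)}$ and a constant multiple of $p_{d(x,y)}$. Indeed, $T_m$ is then comparable to $t_m$ in the proof of Theorem \ref{t:large}, Theorem \ref{t:iter} needs only the lower bound, and the expected energy in the proof of Theorem \ref{t:rec} changes by a bounded factor.
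\end{remark}

\subsection{Transience and recurrence in $\Z$}

Let $\ell:[1,\infty)\to(0,\infty)$ be nondecreasing, with $\ell(2r)\le\gamma\ell(r)$ for some $\gamma<2$ and all large $r$. Join $x,y\in\Z$ independently with probability $p(|x-y|)$, where
\begin{equation}\label{e:Zp}
p(r)\asymp\ell(r)/r^2,\qquad r\ge1 .
\end{equation}
Here $\asymp$ means that the ratio is bounded above and below by positive constants. Percolation occurs, for instance, if $\liminf r^2p(r)>1$ and $p(1)$ is close enough to $1$ \cite{NS}.

\begin{theorem}\label{t:Z}
Under \eqref{e:Zp}, almost surely every infinite cluster is transient if $\sum_k1/\ell(2^k)<\infty$, and every cluster is recurrent otherwise. In particular, for $p(r)\asymp r^{-2}(\log(r+1))^\alpha$ with $\alpha\ge0$, an infinite cluster is transient if and only if $\alpha>1$.
\end{theorem}

\begin{proof}
Put $b_k=\ell(2^k)$. Below, $c$ and $C$ are positive constants that depend only on the model. We have $b_k\le b_j\le C\gamma^{j-k}b_k$ for $j\ge k$. With $T_k$ as in Section 2, it follows that for $k\ge1$,
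\begin{equation}\label{e:Zest}
T_k\asymp b_k2^{-k},\qquad\min_{r\le2^{k+1}}p(r)\ge c\,b_k4^{-k},\qquad\sum_{r\le2^k}rp(r)\le Ckb_k .
\end{equation}

\emph{Recurrence.} Let $\psi(z)=\sum_{r\ge1}p(r)(1-\cos rz)$. For $|z|\le2^{-k}$,
\[
\psi(z)\le4^{-k}\sum_{r\le2^k}r^2p(r)+T_k\le Cb_k2^{-k}.
\]
If $\sum_k1/b_k=\infty$, then $\int_0^1dz/\psi(z)=\infty$. By the Chung--Fuchs criterion \cite[Section 8]{Sp}, the network on $\Z$ with conductances $p(|x-y|)$ is then recurrent. Its energy is $f\mapsto E[\cE_\omega(f)]$, so Lemma \ref{l:criteria}(a) applies.

\emph{Transience.} Suppose that $\sum_k1/b_k<\infty$ and $\theta>0$. Identify $\Omega_2$ with $\{0,1,2,\dots\}$ by binary expansion. The $m$-balls become dyadic intervals, and $d(x,y)=k$ implies $|x-y|<2^k$. By \eqref{e:Zest}, the restriction of $\omega$ to this half-line satisfies (i) and (ii) of Theorem \ref{t:iter} with $p_k=c\,b_k4^{-k}$. For this sequence $t_k\asymp b_k2^{-k}$ and $a_k\asymp b_k$. The event $F_{M,s}(x)$ for the half-line implies the same event for $\Z$. By Lemma \ref{l:criteria}(b), it only remains to verify (iii).

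Since $b_m$ is nondecreasing and $\sum_m1/b_m<\infty$, we have $b_m/m\to\infty$. For large $m$, define $k=k(m)$ and $s_m$ by
\[
\sqrt{mb_m}\le2^{m-k}<2\sqrt{mb_m},\qquad s_m=\theta2^k/4 .
\]
Then $k\to\infty$, $k2^{k-m}\to0$, and $s_mt_m\asymp b_m2^{k-m}\to\infty$. By Lemma \ref{l:W}, it suffices to prove that $\liminf_mE[W_m]\ge\theta$.

Fix $L>0$ and let $A=A_{k,L}$ be as in Lemma \ref{l:levy}. Let $n$ be the number of components of $\omega_k[B_m]$ that meet $A$. Each of them is either a whole cluster of $\omega_k$, with at least $L/T_k$ points, or contains an endpoint of an edge of $\omega_k$ that leaves $B_m$. By \eqref{e:Zest},
\[
E[n]\le\frac{2^mT_k}L+2\sum_{r\le2^k}rp(r)\le Cb_k\Bigl(\frac{2^{m-k}}L+k\Bigr).
\]

Condition on $\omega_k$. Examine one at a time the pairs $x<y$ in $A\cap B_m$ with $2^k<y-x\le2^{k+1}$, adding each edge that is found to $\omega_k[B_m]$. Whenever the two points examined lie in different current components, these components merge with conditional probability at least $c\,b_k4^{-k}$. There can be at most $n$ mergers. Let $n'$ be the number of examined pairs that are not connected in $\omega[B_m]$. Each of them lay in different components when it was examined, so $c\,b_k4^{-k}E[n']\le E[n]$. Thus
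\begin{equation}\label{e:pairs}
E[n']\le C2^{m+k}\bigl(L^{-1}+k2^{k-m}\bigr).
\end{equation}

Call $x\in B_m$ \emph{typical} if $x\in A$, $x+2^{k+1}\in B_m$, and the interval $(x+2^k,x+2^{k+1}]$ contains at least $2s_m=\theta2^k/2$ points of $A$. By Lemma \ref{l:levy} and the ergodic theorem for $\cC$, the expected proportion of typical points tends to $\theta$. If a typical point has a component in $\omega[B_m]$ with fewer than $s_m$ points, then it is the left endpoint of at least $s_m$ pairs counted by $n'$. So there are at most $n'/s_m$ such points, and \eqref{e:pairs} gives
\[
\liminf_mE[W_m]\ge\theta-\frac C{\theta L}.
\]
Letting $L\to\infty$ completes the proof.
\end{proof}

\section{Further questions}

Theorem \ref{t:main} settles the type of the walk for all connection probabilities that depend on the hierarchical distance. Two related problems remain open.

The first is the growth of resistance in the recurrent case. The proof of Theorem \ref{t:rec} bounds the expected conductance between $0$ and the complement of $B_n$ by $4/S_n$. The multiplicative form of our renormalization suggests that, for \eqref{e:c} with $C_2>0$ and $\alpha\le1$, it is the logarithm of the resistance that has order $S_n$. We have not proved this.

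The second is whether an infinite cluster has the same type as the underlying random walk for every summable translation-invariant family of connection probabilities on $\Omega_N$ or on $\Z$. Lemma \ref{l:foster} requires the connection probability to be constant between two hubs, so it does not reach this generality.

\end{document}
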